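# Projections between axes and acylindrical hyperbolicity for automorphisms of Generalized Baumslag-Solitar groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a non-solvable Generalized Baumslag-Solitar group. Papin proved that the axes of certain fully irreducible automorphisms of $G$ are strongly contracting, and left open whether they have bounded projections on each other. We show that, for a given automorphism, this holds if and only if its eigenvalues on a twisted cohomology group are algebraic units, and we construct examples of both kinds. When the condition holds, $\mathrm{Out}(G)$ acts on a quasi-tree with the automorphism loxodromic. For groups having such an automorphism, we also determine exactly when $\mathrm{Out}(G)$ is acylindrically hyperbolic.

## Introduction

A generalized Baumslag-Solitar (GBS) group is the fundamental group of a finite graph of infinite cyclic groups. Throughout, $G$ is a non-solvable GBS group and $b_1$ is the first Betti number of such a graph. The minimal $G$-trees with infinite cyclic stabilizers form a deformation space $\mathcal D$. The group $\mathrm{Out}(G)$ acts on $\mathcal D$ on the right and preserves the asymmetric Lipschitz metric $d_{\mathrm{Lip}}$.

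For free groups, Algom-Kfir [Alg11] proved two properties of axes of fully irreducible automorphisms in Outer Space. They are strongly contracting, and non-parallel translates have uniformly bounded projections on each other. The second property is the input for the construction of Bestvina, Bromberg and Fujiwara [BBF15]. That construction yields an action on a quasi-tree with WPD elements, and hence a proof that $\mathrm{Out}(F_N)$ is acylindrically hyperbolic.

Papin [Pap22b] extended the first property to GBS groups with $b_1\ge3$ and left the second one open. We settle it under her hypotheses on the automorphism, with no restriction on $b_1$.

Call $\phi\in\mathrm{Out}(G)$ *admissible* if it is fully irreducible and pseudo-atoroidal, and if $\phi$ and $\phi^{-1}$ have train track representatives. Such a $\phi$ has an axis $\mathcal L_\phi\subset\mathcal D$. Two axes are *parallel* if they are at finite Hausdorff distance for the symmetrized metric. We say that $\phi$ has *bounded projections* if the closest point projection to $\mathcal L_\phi$ of a translate $\mathcal L_\phi\cdot g$ not parallel to $\mathcal L_\phi$ has diameter bounded independently of $g$.

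The answer is arithmetic. Let $G_{\mathrm{ell}}$ be the subgroup generated by the elliptic elements, let $\Delta:G\to\mathbb Q^*$ be the modular homomorphism, and put
$$V=H^1(G/G_{\mathrm{ell}};\mathbb Q_\Delta).$$
This vector space has dimension $b_1$ if $\Delta$ is trivial and $b_1-1$ otherwise. Every $g\in\mathrm{Out}(G)$ induces a linear automorphism $g_*$ of $V$. A lattice of $V$ embeds in $\mathrm{Out}(G)$ as a group of twists $\mathrm{Tw}$, which has finite index in the stabilizer of a tree.

**Theorem 1.** *Let $\phi\in\mathrm{Out}(G)$ be admissible. The following are equivalent:*

- (a) *$\phi$ has bounded projections;*
- (b) *the eigenvalues of $\phi_*$ are algebraic units;*
- (c) *$\phi$ normalizes a finite index subgroup of $\mathrm{Tw}$.*

*If $\phi_1,\dots,\phi_q$ are admissible and satisfy these conditions, the parallel classes of translates of their axes satisfy the projection axioms of [BBF15]. Then $\mathrm{Out}(G)$ acts on a quasi-tree in which each $\phi_i$ is loxodromic and WPD up to twists.*

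The last phrase means that for a base point $o$ and any $R$ there is $N$ such that the elements moving both $o$ and $o\cdot\phi_i^N$ by at most $R$ lie in finitely many cosets of $\mathrm{Tw}$.

**Theorem 2.**

1. *If $V\neq0$, then $\mathrm{Out}(G)$ is not acylindrically hyperbolic. If some $g_*$ has an eigenvalue which is not an algebraic unit, neither is the image of $\mathrm{Out}(G)$ in the isometry group of $\mathcal D$.*
2. *If $V=0$ and $G$ has an admissible automorphism, then $\mathrm{Out}(G)$ is acylindrically hyperbolic.*

So a group with an admissible automorphism has acylindrically hyperbolic $\mathrm{Out}(G)$ exactly when $b_1=0$, or $b_1=1$ and $\Delta$ is non-trivial. Both sides of both dichotomies occur among non-unimodular groups.

**Theorem 3.** *Let $n\ge2$, let $k+l\geq3$ be odd, let $p_1,\dots,p_l\ge3$, and let*
$$G=\langle u,t,a_1,\dots,a_k,z_1,\dots,z_l\mid tu^nt^{-1}=u,\ a_iua_i^{-1}=u,\ z_j^{p_j}=u\rangle .$$

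1. *$G$ has an admissible automorphism acting trivially on $V$. In particular $\mathrm{Out}(G)$ is acylindrically hyperbolic if and only if $k=0$.*
2. *If $k\ge2$, there are an admissible $\phi$ and a twist $\tau$ of infinite order with $\phi\tau\phi^{-1}=\tau^n$. The axes $\mathcal L_\phi$ and $\mathcal L_\phi\cdot\tau$ are not parallel, but the projection of the second on the first contains points arbitrarily far apart.*

Thus bounded projections can fail under all the hypotheses of [Pap22b], already for a single pair of axes.

Levitt [Lev07] showed that stabilizers of trees of $\mathcal D$ are virtually free abelian and pairwise commensurable. The first sentence of Theorem 2 is a quick consequence of this and of a result of Osin [Osi16]. Levitt also reduced the unimodular case to virtually free groups. Acylindrical hyperbolicity of $\mathrm{Out}(\mathrm{BS}(p,q))$ is studied by Som and Wang [SW25] through an action on a tree. We do not treat fully irreducible automorphisms that are not admissible, and we do not decide acylindrical hyperbolicity when $V=0$ and no admissible automorphism exists.

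The obstacle pointed out in [Pap22b] is the strong asymmetry of $d_{\mathrm{Lip}}$. We avoid it by comparing only translation lengths. As in [Alg11] and [Pap22b], the key estimate counts the edges that an element is obliged to cross by the leaf segments it contains. We obtain it from Whitehead's cut vertex argument (see [Sta99]). We then show that two axes with a long projection come uniformly close to each other, and that only twists can make this happen in infinitely many ways.

Section 1 fixes notation and Section 2 studies twists. Section 3 describes the growth of lengths along an axis, and Section 4 defines the projection and proves the key estimate. Theorems 1 and 2 are proved in Section 5, and Theorem 3 in Section 6.

## 1 Generalities

### 1.1 Trees and lengths

We refer to [Lev07] and [Pap22b, Section 1] for the following facts. The trees of $\mathcal D$ are locally finite and irreducible, and they all have the same elliptic elements. Any two non-trivial elliptic elements have a common non-trivial power. Equivariant maps between trees of $\mathcal D$ are quasi-isometries. Hence all these trees have the same boundary $\partial G$, and their length functions agree up to multiplicative constants.

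A *proper cyclic factor* is a non-cyclic proper subgroup carried by a subgraph of $Y/G$ for some $Y\in\mathcal D$. An automorphism is *fully irreducible* if none of its non-zero powers preserves the conjugacy class of a proper cyclic factor. It is *pseudo-atoroidal* if the lengths of $\phi^k(\gamma)$, $k\ge0$, are unbounded for every loxodromic $\gamma\in G$.

Fix $T\in\mathcal D$ with edges of length $1$, a vertex $v$, and a generator $u$ of $G_v$. A group without proper cyclic factors is algebraically rigid in the sense of [Lev07], so it has no pseudo-atoroidal automorphism. Therefore, when $G$ has an admissible automorphism, we can choose $T$ with an edge $e_0$ and a loxodromic element $\gamma_0$ whose axis avoids $G\cdot e_0$.

Write $\|\gamma\|$ for the translation length in $T$. For $x\in\mathrm{Out}(G)$, write $\|\gamma\|_x=\|x(\gamma)\|$ for the translation length in $T\cdot x$. Put
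$$d(x,y)=\sup_{\gamma\text{ loxodromic}}\Big|\log\frac{\|\gamma\|_x}{\|\gamma\|_y}\Big| .$$
This is the larger of the two Lipschitz distances between $T\cdot x$ and $T\cdot y$. It is a right-invariant pseudo-metric on $\mathrm{Out}(G)$. Let $B_R=\{g\mid d(g,1)\le R\}$, which is stable under inversion.

Let $T_0\ni v$ be a lift of a maximal subtree of $T/G$. Let $S\ni u$ be the associated generating set, made of generators of the vertex stabilizers of $T_0$ and of stable letters. Let $\Sigma$ be the finite set of loxodromic elements of $S\cup S\cdot S$.

**Lemma 1.1.** *Let $x\in\mathrm{Out}(G)$ and $R=\max_{\sigma\in\Sigma}\|\sigma\|_x$. Some point $o\in T\cdot x$ is moved by at most $R$ by every $s\in S$. There is an equivariant $2R$-Lipschitz map $T\to T\cdot x$ sending $v$ within $R/2$ of $o$. In particular $\|\gamma\|_x\le2R\|\gamma\|$ for all $\gamma$.*

*Proof.* If the characteristic sets of $s$ and $s'$ are at distance $D>0$, then $\|ss'\|_x=\|s\|_x+\|s'\|_x+2D$. So the subtrees of points moved by at most $R$ by the elements of $S$ meet pairwise, and they have a common point $o$. Send each vertex of $T_0$ to a point within $R/2$ of $o$ fixed by its stabilizer. Extend equivariantly, and linearly on edges. ∎

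### 1.2 Train tracks and laminations

Let $\phi$ be admissible, with train track representatives $f:T_+\to T_+$ for $\phi$ and $f_-:T_-\to T_-$ for $\phi^{-1}$. We may assume that their transition matrices are primitive and that they stretch all edges by factors $\lambda,\lambda_->1$ [Pap22b, Section 1.2]. A turn is *legal* if no iterate of the map makes it degenerate. Brackets denote tightening.

A *leaf segment* of the stable lamination $\Lambda^+$ is an edge path contained in $f^k(e)$ for some edge $e$ of $T_+$ and some $k$. The unstable lamination $\Lambda^-$ is defined from $f_-$ in the same way. We use three results of [Pap22b]. The first two hold for any primitive train track map with stretch factor greater than $1$.

**(T1)** [Lemma 1.13] There is $C$ with the following property. Given disjoint legal subsegments of length at least $C$ of a line $\ell$, the images of their middle halves under $f^k$ are disjoint and contained in $[f^k(\ell)]$ for all $k$.

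**(T2)** [Lemma 2.7] For every $K$, every sufficiently long leaf segment contains a translate of every leaf segment of length at most $K$.

The Whitehead graph of $\Lambda^+\cup\Lambda^-$ at a vertex of a tree of $\mathcal D$ has one vertex for each direction, and one edge for each turn crossed by a leaf.

**(W)** [Proposition 3.12] In some tree of $\mathcal D$, all Whitehead graphs of $\Lambda^+\cup\Lambda^-$ are connected and have no cut vertex.

None of these results involves $b_1$. In Section 3 and in Lemma 4.1, full irreducibility is used only through primitivity and (W). This will matter in Section 6.

## 2 Twists

For an elliptic element $z$ with $z^q=u^p$ and $q\neq0$, put $\rho(z)=p/q$. The map $\rho$ is an injective homomorphism on each elliptic subgroup. We normalize $\Delta$ by $\rho(gzg^{-1})=\Delta(g)\rho(z)$. For $\alpha\in\mathrm{Aut}(G)$ put $c(\alpha)=\rho(\alpha(u))$. Then $\rho\circ\alpha=c(\alpha)\rho$ and $\Delta\circ\alpha=\Delta$.

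Let $Z$ be the space of maps $\omega:G\to\mathbb Q$ which vanish on elliptic elements and satisfy
$$\omega(gh)=\omega(g)+\Delta(g)\omega(h).$$
Then $V$ is the quotient of $Z$ by the multiples of the coboundary $1-\Delta$. The formula $\alpha_*\omega=c(\alpha)\,\omega\circ\alpha^{-1}$ defines an action of $\mathrm{Aut}(G)$ on $Z$, and inner automorphisms act trivially on $V$. The resulting action on $V$ is a specialization of the classical Magnus representation.

We say that a statement holds for *deep* $\omega$ if there is $N\ge1$ such that it holds whenever $\omega(S)\subset N\mathbb Z$.

**Proposition 2.1** (compare [Lev07, Theorem 1.1]). *There is a subgroup $\mathrm{Tw}<\mathrm{Out}(G)$ fixing $T$, identified with a lattice of $V$, with the following property. For each $g\in\mathrm{Out}(G)$ we have $g\tau g^{-1}=g_*\tau$ for all $\tau$ in a finite index subgroup of $\mathrm{Tw}$.*

*Proof.* For $g\in G$ and sufficiently divisible $m$, we have $gu^m=u^{\Delta(g)m}g$. By induction on length, the substitution $s\mapsto u^{\omega(s)}s$ sends any given word $w$ in $S$ to $u^{\omega(w)}w$ when $\omega$ is deep. Apply this to a finite set of relators. For deep $\omega$ the substitution then defines an endomorphism $\tau_\omega$ fixing $u$. We have $\tau_\omega\tau_{\omega'}=\tau_{\omega+\omega'}$, so $\tau_\omega$ is an automorphism.

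Extend $T_0$ to a finite fundamental domain. For deep $\omega$, the elements $u^{\omega(s)}$ fix this domain pointwise, and $\tau_\omega$ is the identity on the vertex stabilizers of $T_0$. So $gy\mapsto\tau_\omega(g)y$, for $y$ in the domain, defines a $\tau_\omega$-equivariant isometry of $T$ fixing $v$.

Suppose that $\tau_\omega$ is the conjugation by $h$. Since $T$ is minimal and irreducible, the isometry above is $h$, so $h=u^m$. Comparing $u^{N\omega(s)}s$ with $u^{Nm}su^{-Nm}$ for divisible $N$ gives $\omega=m(1-\Delta)$. Conversely, deep coboundaries give inner automorphisms. Hence the group of outer classes of the $\tau_\omega$ maps onto a lattice of $V$ with finite kernel. Let $\mathrm{Tw}$ be a torsion-free finite index subgroup of it.

Finally, for deep $\omega$ and $s\in S$,
$$\alpha\tau_\omega\alpha^{-1}(s)=\alpha\big(u^{\omega(\alpha^{-1}s)}\big)\,s=u^{\alpha_*\omega(s)}s. \qquad ∎$$

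Since $\mathrm{Tw}$ is torsion-free, it follows that $g\tau g^{-1}=g_*\tau$ whenever $\tau$ and $g\tau g^{-1}$ both lie in $\mathrm{Tw}$.

**Lemma 2.2.** *Each ball $B_R$ is covered by finitely many left cosets of $\mathrm{Tw}$.*

*Proof.* All bounds in this proof depend only on $R$. Let $g\in B_R$. By Lemma 1.1 and cocompactness, $g$ and $g^{-1}$ have representatives $\alpha$ and $\beta$ which are realized by boundedly Lipschitz maps of $T$ moving $v$ a bounded distance.

The composition $\beta\alpha$ is the conjugation by some $h$, and $h^{-1}v$ is moved a bounded distance by every $s\in S$. As $T$ is irreducible, $h^{-1}v$ is at bounded distance from $v$. So $c(\alpha)c(\beta)=\Delta(h)$ takes finitely many values. The elements $\alpha(u)$ and $\beta(u)$ fix vertices near $v$, so $c(\alpha)$ and $c(\beta)$ lie in a fixed cyclic subgroup of $\mathbb Q$. Hence $c(\alpha)$ takes finitely many values.

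For elliptic $s\in S$, the element $\alpha(s)$ fixes a vertex near $v$ and satisfies $\rho(\alpha(s))=c(\alpha)\rho(s)$. So it lies in a fixed finite set. For a stable letter $s$ we have $\alpha(s)=u^{m_s}g_s$ with $g_s$ in a fixed finite set.

Sort the automorphisms $\alpha$ into finitely many classes according to the images of the elliptic generators, the elements $g_s$, and the residues of the $m_s$ modulo an integer $M$. If $\alpha$ and $\alpha'$ are in the same class, then $\alpha'(s)=u^{\eta(s)}\alpha(s)$ with $\eta(s)\in M\mathbb Z$, and $\eta(s)=0$ for elliptic $s$. Extend $\eta$ to a cocycle on the free group on $S$.

The element $\alpha(s)$ conjugates sufficiently divisible powers of $u$ exactly as $g_s$ does. So we can choose $M$, depending only on $R$, such that $\alpha'(r)=u^{\eta(r)}\alpha(r)$ for each relator $r$. Then $\eta(r)=0$, and $\eta\in Z$. For a more divisible $M$, the cocycle $\omega=\eta/c(\alpha)$ defines an element of $\mathrm{Tw}$ and $\alpha(u)^{\omega(s)}=u^{\eta(s)}$. Thus $\alpha'=\alpha\tau_\omega$. ∎

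**Lemma 2.3.** *Let $g\in\mathrm{Out}(G)$ and $H<\mathrm{Tw}$. Suppose that $g^tHg^{-t}\subset B_R$ for some $R$ and all $t\in\mathbb Z$. Then the groups $g_*^tH$ generate a finitely generated subgroup of $V$. If $H$ has finite index in $\mathrm{Tw}$, the eigenvalues of $g_*$ are algebraic units.*

*Proof.* Cover $B_R$ by $r$ left cosets of $\mathrm{Tw}$, and let $\tau\in H$. Two of the first $r+1$ powers of $g^t\tau g^{-t}$ lie in the same coset, so $g^t\tau^{r!}g^{-t}\in\mathrm{Tw}$. Therefore $g_*^tH\subset\frac1{r!}\mathrm{Tw}$ for all $t$. If $H$ has finite index, these groups generate a lattice invariant under $g_*^{\pm1}$. ∎

**Corollary 2.4.** *An element $g$ normalizes a finite index subgroup of $\mathrm{Tw}$ if and only if the eigenvalues of $g_*$ are algebraic units.*

*Proof.* One direction is Lemma 2.3 with $R=0$. Conversely, suppose the eigenvalues are units. The characteristic polynomial is then integral with constant term $\pm1$, so $L=\mathbb Z[g_*^{\pm1}]\cdot\mathrm{Tw}$ is a $g_*$-invariant lattice. For sufficiently divisible $N$, the lattice $NL$ lies in $\mathrm{Tw}$ and conjugation by $g$ agrees with $g_*$ on it. ∎

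## 3 Legality and growth

Fix an admissible $\phi$. For loxodromic $\gamma$, define
$$L^+(\gamma)=\lim_{k\to\infty}\lambda^{-k}\|\phi^k\gamma\|_{T_+},\qquad L^-(\gamma)=\lim_{k\to\infty}\lambda_-^{-k}\|\phi^{-k}\gamma\|_{T_-}.$$
Both sequences are non-increasing. We have $L^+(\phi\gamma)=\lambda L^+(\gamma)$ and $L^-(\phi\gamma)=\lambda_-^{-1}L^-(\gamma)$. The symbol $\asymp$ denotes equality up to a multiplicative constant independent of $\gamma$.

The results of this section are in the spirit of [BFH97] and [Pap22b, Sections 4 and 5]. We give proofs because the latter sections assume $b_1\geq3$.

Let $I(\gamma)$ be the number of illegal turns per period on the axis of $\gamma$ in $T_+$. If $I(\gamma)>0$, these turns cut the axis into maximal legal segments, which we call *blocks*. A block is *long* if its length is at least the constant $C$ of (T1), and *short* otherwise. By (T1), the long blocks have total length at most $2L^+(\gamma)$ per period. Hence
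$$\|\gamma\|_{T_+}\le C\,I(\gamma)+2L^+(\gamma).\tag{1}$$
This also holds when $I(\gamma)=0$.

**Lemma 3.1.** *There are $M,\delta,K>0$ such that $I(\phi^M\gamma)\le(1-\delta)I(\gamma)+KL^+(\gamma)$ for all loxodromic $\gamma$.*

*Proof.* Choose $m$ such that $m-1$ exceeds the number of $G$-orbits of pairs of consecutive oriented edge paths of length less than $C$. Consider a reduced concatenation $\beta_1\cdots\beta_m$ of such paths. Some $g\in G$ sends $(\beta_i,\beta_{i+1})$ to $(\beta_j,\beta_{j+1})$ with $i<j$. This $g$ is loxodromic, since it moves an oriented edge forward along a geodesic.

Choose one such $g$ for each of the finitely many orbits of concatenations. As $\phi$ is pseudo-atoroidal, there is $M$ such that each chosen $g$ satisfies $\|\phi^kg\|_{T_+}>mC$ for some $k\le M$.

We may assume $I(\phi^M\gamma)>0$. Let $\ell_0$ be the axis of $\gamma$ and let $\ell_{k+1}=[f(\ell_k)]$. Tighten periodically. The image of each block of $\ell_k$ leaves a possibly empty remnant, and $\ell_{k+1}$ is the concatenation of the remnants. When a remnant is non-empty, call the block of $\ell_{k+1}$ containing it the *successor*. Every block of $\ell_{k+1}$ is a successor.

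Call a block of $\ell_0$ *good* if it has successors up to $\ell_M$, none of them is shared with another block, and it and all its successors are short. At step $k$, at most $2(I(\phi^k\gamma)-I(\phi^{k+1}\gamma))$ blocks per period have no successor or share one. The line $\ell_k$ has at most $2\lambda^kL^+(\gamma)/C$ long blocks per period. So the number of blocks per period which are not good is at most
$$2\big(I(\gamma)-I(\phi^M\gamma)\big)+K'L^+(\gamma),$$
where $K'$ depends only on $f$ and $M$.

Suppose that $m$ consecutive blocks $\beta_1,\dots,\beta_m$ are good, and let $g,i,j$ be as above. For $k\le M$, their successors in $\ell_k$ are consecutive, and the successor of $\beta_i$ is a subsegment of $f^k(\beta_i)$. The successors of $\beta_i$ and $\beta_{i+1}$ therefore meet at the point where the legal paths $f^k(\bar\beta_i)$ and $f^k(\beta_{i+1})$ diverge. By equivariance, $\phi^k(g)$ sends this point to the corresponding point for $j$, which is at distance less than $mC$. This contradicts the choice of $M$.

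So at least $I(\gamma)/m$ blocks per period are not good. The lemma follows with $\delta=1/(2m)$. ∎

**Proposition 3.2.** *We have $\|\gamma\|\asymp L^+(\gamma)+L^-(\gamma)$.*

*Proof.* The upper bound on $L^\pm$ is clear. Iterate Lemma 3.1, and use (1) and the fact that $I(\gamma)$ is at most a constant times $\|\gamma\|$. For every $\varepsilon>0$ and every large enough multiple $N$ of $M$, we get a constant $K$ such that
$$\|\phi^N\gamma\|\le\varepsilon\|\gamma\|+KL^+(\gamma).\tag{2}$$

It follows that $\phi^{-1}$ is pseudo-atoroidal. Indeed, suppose the lengths $\|\phi^{-k}\gamma\|$ are bounded. Since $L^+(\phi^{-k}\gamma)\to0$, inequality (2) with small $\varepsilon$ gives $\|\phi^{N-k}\gamma\|<1$ for large $k$, which is impossible.

So (2) also holds for $\phi^{-1}$ and $L^-$. Take $\varepsilon=1/2$ and a common $N$. Then
$$\|\gamma\|\le\tfrac12\|\phi^N\gamma\|+KL^-(\phi^N\gamma)\le\tfrac14\|\gamma\|+K\big(L^+(\gamma)+L^-(\gamma)\big). \qquad ∎$$

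Lengths are at least $1$, so Proposition 3.2 implies that $L^+(\gamma)$ and $L^-(\gamma)$ are both positive. Let $p(\gamma)$ be the least integer $t$ such that $L^+(\phi^t\gamma)\ge L^-(\phi^t\gamma)$. Then $p(\phi\gamma)=p(\gamma)-1$. Put $w(t)=\lambda^t$ for $t\ge0$ and $w(t)=\lambda_-^{-t}$ for $t\le0$. Proposition 3.2 gives, uniformly in $t$,
$$\|\phi^t\gamma\|\asymp\|\phi^{p(\gamma)}\gamma\|\;w(t-p(\gamma)).\tag{3}$$

**Lemma 3.3.** *For every $K$ there are $D_0,c>0$ with the following property. If $p(\gamma)\le-D_0$, the axis of $\gamma$ in $T_+$ contains a periodic family of disjoint segments such that:*

- *there are at least $c\|\gamma\|$ of them per period;*
- *each contains a translate of every leaf segment of $\Lambda^+$ of length at most $K$;*
- *any two are separated by a branch point of $T_+$.*

*The same holds for $\Lambda^-$ in $T_-$ if $p(\gamma)\ge D_0$.*

*Proof.* Let $\gamma'=\phi^{-D_0}\gamma$. Then $p(\gamma')\le0$, so $L^+(\gamma')\asymp\|\gamma'\|$. Hence $\|\gamma\|_{T_+}\ge c_1\lambda^{D_0}\|\gamma'\|$, with $c_1$ independent of $D_0$.

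The axis of $\gamma$ is obtained by tightening the images under $f^{D_0}$ of the edges of the axis of $\gamma'$. So it is a concatenation of at most $c_2\|\gamma'\|$ leaf segments per period. For any $K'$, it thus contains at least $\|\gamma\|_{T_+}/K'-c_2\|\gamma'\|$ non-overlapping pieces of leaves of length $K'$ per period. This is at least $\|\gamma\|_{T_+}/(2K')$ if $D_0$ is large.

Choose $K'$ so large that the first half of each piece contains all the required translates, by (T2), and the second half contains a branch point. The first halves form the family we want. The other case is symmetric. ∎

## 4 Defining the projection

### 4.1 Segments forcing an edge

Let $\sigma$ be an oriented edge path in a tree of $\mathcal D$. Write $\sigma^+\subset\partial G$ for the set of ends beyond its last edge, and $\sigma^-$ for the set of ends behind its first edge. These sets are open and closed.

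Let $e$ be an edge of a possibly different tree $Y\in\mathcal D$, so that $\partial G=e^+\sqcup e^-$. We say that $\sigma$ *forces* $e$ if $\sigma^+$ and $\sigma^-$ lie on opposite sides of this partition. In that case every line containing $\sigma$, once realized in $Y$, crosses $e$.

**Lemma 4.1.** *There is $K$ such that every edge of every $Y\in\mathcal D$ is forced by a leaf segment of length at most $K$ of $\Lambda^+$ in $T_+$ or of $\Lambda^-$ in $T_-$.*

*Proof.* Let $X$ be the tree given by (W) and let $e$ be an edge of $Y$. Colour the ends according to the partition $e^+\sqcup e^-$. Call an oriented edge $\epsilon$ of $X$ *pure* if $\epsilon^+$ is monochromatic. Fix a vertex $o$ of $X$. By compactness, all but finitely many edges pointing away from $o$ are pure.

If all directions at $o$ are pure, put $q=o$. Otherwise let $q$ be the terminal vertex of a farthest impure edge pointing away from $o$. In both cases, all directions at $q$ but at most one are pure, and both colours occur among the pure ones. The Whitehead graph at $q$ stays connected when one vertex is deleted. So some leaf crosses a turn $\{\epsilon_1,\epsilon_2\}$ made of pure directions of different colours.

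The sets $\epsilon_1^+$ and $\epsilon_2^+$ are neighbourhoods of the two ends of this leaf. So a long enough segment $\sigma$ of the leaf, realized in $T_+$ or $T_-$, satisfies $\sigma^-\subset\epsilon_1^+$ and $\sigma^+\subset\epsilon_2^+$. This segment forces $e$. There are finitely many orbits of turns in $X$, so its length can be bounded independently of $Y$ and $e$. ∎

**Lemma 4.2.** *Suppose that the axis of $\gamma$ in some tree contains a periodic family of disjoint segments, $N$ per period, any two separated by a branch point. Suppose that each of them forces a translate of an edge $e$ of $Y$. Then the axis of $\gamma$ in $Y$ crosses at least $N$ translates of $e$ per period.*

*Proof.* Choose the forced edges $\langle\gamma\rangle$-equivariantly. They all lie on the axis of $\gamma$ in $Y$, so it is enough to show that they are distinct.

Orient the segments along the axis. Suppose that $\sigma_1$ precedes $\sigma_2$ and that both force the same edge. The sets $\sigma_1^+$ and $\sigma_2^+$ both contain the attracting end of $\gamma$, so they lie on the same side of that edge. Hence $\sigma_1^+$ and $\sigma_2^-$ lie on opposite sides. But an end branching off between $\sigma_1$ and $\sigma_2$ belongs to both. ∎

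### 4.2 The key estimate

Fix a finite family of admissible automorphisms. From now on, an *axis* is a sequence $A(t)=\phi^tg$, $t\in\mathbb Z$, with $\phi$ in the family and $g\in\mathrm{Out}(G)$. The trees $T\cdot A(t)$ stay at bounded Hausdorff distance from $\mathcal L_\phi\cdot g$ for the symmetrized metric [Pap22b, Section 1.4]. Constants are *uniform* if they depend only on $T$ and the family.

For $x\in\mathrm{Out}(G)$ let $\gamma_x=x^{-1}(\gamma_0)$. Its axis in $T\cdot x$ avoids the orbit of $e_0$. Define
$$\pi_A(\gamma)=p(g\gamma),\qquad\pi_A(x)=\pi_A(\gamma_x),$$
where $p$ is the function associated with $\phi$. Then (3) becomes
$$\|\gamma\|_{A(t)}\asymp\|\gamma\|_{A(\pi_A\gamma)}\;w(t-\pi_A\gamma).\tag{4}$$

The next statement plays the role of [Pap22b, Lemma 6.4].

**Proposition 4.3.** *There are uniform $D,c>0$ such that for every axis $A$, every $x\in\mathrm{Out}(G)$ and every loxodromic $\gamma$,*
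$$|\pi_A\gamma-\pi_Ax|\ge D\quad\Longrightarrow\quad\|\gamma\|_x\ge c\,\|\gamma\|_{A(\pi_Ax)} .$$

*Proof.* Take $K$ from Lemma 4.1 and $D_0$ from Lemma 3.3, and put $D=2D_0$. We treat the case $\pi_A\gamma<\pi_Ax$, the other one being symmetric. After a right translation and a shift of the parameter, we may assume that $A(t)=\phi^t$, $p(\gamma_x)=D_0$ and $p(\gamma)\le-D_0$.

The axis of $\gamma_x$ in $T_-$ contains a translate of every leaf segment of $\Lambda^-$ of length at most $K$. Its axis in $T\cdot x$ crosses no translate of $e_0$. So none of these leaf segments forces the edge $e_0$ of $T\cdot x$. By Lemma 4.1, this edge is forced by a leaf segment of $\Lambda^+$ of length at most $K$.

Lemmas 3.3 and 4.2 now bound $\|\gamma\|_x$ from below by a uniform multiple of $\|\gamma\|$. Finally $\|\gamma\|\asymp\|\gamma\|_{A(D_0)}$. ∎

**Corollary 4.4.**

1. *If $\|\gamma\|_x\le R$, then $|\pi_A\gamma-\pi_Ax|$ is uniformly bounded in terms of $R$.*
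2. *If $d(x,y)\le R$, then $|\pi_Ax-\pi_Ay|$ is uniformly bounded in terms of $R$. Moreover $|\pi_A(A(t))-t|$ is uniformly bounded.*
3. *If $Y\in\mathcal D$ is within symmetrized distance $R$ of $T\cdot x$, every closest point projection of $Y$ to $\mathcal L_\phi\cdot g$ is at distance from $T\cdot A(\pi_Ax)$ uniformly bounded in terms of $R$.*

*Proof.* If $|\pi_A\gamma-\pi_Ax|\ge D$, then Proposition 4.3 and (4) bound $R$ from below by a uniform multiple of $w(\pi_Ax-\pi_A\gamma)$. This proves 1. Applying 1 to $\gamma_y$ gives the first half of 2, and the second half follows from $\pi_A(A(t))=t+p(\gamma_0)$.

By Lemma 1.1, $\mathrm{Lip}(T\cdot x,T\cdot A(t))\asymp\max_{\sigma\in\Sigma}\|x^{-1}\sigma\|_{A(t)}$. By 1, each $\pi_A(x^{-1}\sigma)$ is uniformly close to $\pi_Ax$. So (4) gives
$$d_{\mathrm{Lip}}(T\cdot x,T\cdot A(t))=d_{\mathrm{Lip}}(T\cdot x,T\cdot A(\pi_Ax))+\log w(t-\pi_Ax)+O(1).$$
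Statement 3 follows by the triangle inequality. ∎

Thus $\phi$ has bounded projections if and only if the sets $\pi_A(B)\subset\mathbb Z$ have uniformly bounded diameter when $A$ and $B$ are non-parallel axes of $\phi$.

## 5 Negative curvature properties of the projection

### 5.1 Long projections

**Proposition 5.1.** *There are uniform $D_1,C_1$ with the following property. Let $A$ and $B$ be axes. If $\pi_A(B)$ contains a point below $t-D_1$ and a point above $t+D_1$, then $d(A(t),B(s))\le C_1$ for some $s$.*

*Proof.* Put $h(s)=\pi_A(B(s))$ and $h'(t)=\pi_B(A(t))$. By Corollary 4.4, both maps are $L$-Lipschitz for a uniform $L\ge1$.

*Step 1: $h$ and $h'$ are coarse inverses on the overlap.* Suppose that $h(s_-)\le t-D_2$ and $h(s_+)\ge t+D_2$, with $D_2$ large. Choose $s$ between $s_-$ and $s_+$ such that $|h(s)-t|\le L$. We claim that $|h'(t)-s|$ is uniformly bounded.

Choose $s_0\in\{s_-,s_+\}$ so that $s$ lies between $s_0$ and $h'(t)$, and let $\gamma=\gamma_{B(s_0)}$. Then $\pi_A\gamma=h(s_0)$ is far from $h(s)$. Also $\pi_B\gamma$ is uniformly close to $s_0$, and $|s-s_0|\ge D_2/L-1$. So if $D_2$ is large enough, Proposition 4.3 applies both to $A$ with $x=B(s)$ and to $B$ with $x=A(t)$. With a uniform $c'>0$, it gives
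$$\|\gamma\|_{B(s)}\ge c'\|\gamma\|_{A(t)}\ge c'c\,\|\gamma\|_{B(h'(t))}.$$
By (4), the length of $\gamma$ grows exponentially along $B$ from $s$ to $h'(t)$. The claim follows.

*Step 2: bounding both Lipschitz constants.* Let $R$ be a large uniform integer, and put $D_1=D_2+R$ and $t_1=t-R$. Step 1 provides $s$ and $s_1$ such that the differences
$$h(s)-t,\qquad h'(t)-s,\qquad h(s_1)-t_1,\qquad h'(t_1)-s_1$$
are bounded independently of $R$. As $h$ and $h'$ are Lipschitz, $R/L-2\le|s-s_1|\le LR+O(1)$.

Let $\sigma\in\Sigma$ and $\gamma=A(t_1)^{-1}\sigma$. By Corollary 4.4, $\pi_B\gamma$ is close to $h'(t_1)$, hence to $s_1$. For $R$ large it is therefore at distance at least $D$ from $h'(t)$. Proposition 4.3 gives $\|\gamma\|_{B(h'(t))}\le c^{-1}\|\gamma\|_{A(t)}$, and the right-hand side is bounded in terms of $R$. By Lemma 1.1, the Lipschitz distance from $T\cdot A(t_1)$ to $T\cdot B(s)$ is bounded.

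Now let $\gamma=B(s_1)^{-1}\sigma$. Then $\pi_A\gamma$ is close to $t_1$, hence far from $h(s)$. So $\|\gamma\|_{A(h(s))}\le c^{-1}\|\gamma\|_{B(s)}$ is bounded in terms of $R$. Thus the Lipschitz distance from $T\cdot B(s_1)$ to $T\cdot A(t)$ is bounded.

Since $d(A(t),A(t_1))$ and $d(B(s),B(s_1))$ are bounded too, so is $d(A(t),B(s))$. ∎

If $A$ and $B$ are parallel, then $\pi_A(B)$ is unbounded in both directions. So parallel axes are at Hausdorff distance at most $C_1$.

For a parallel class $\mathbf A$, let $X_{\mathbf A}$ be the following graph. Its vertices are the points of the axes in $\mathbf A$. Two vertices $x,y$ are joined when $d(x,y)\le C_2$, where $C_2$ is the maximum of $C_1$ and of the numbers $d(1,\phi)$ for $\phi$ in the family. For each $A\in\mathbf A$, the map $A:\mathbb Z\to X_{\mathbf A}$ is a uniform quasi-isometry with coarse inverse $\pi_A$. Right multiplication permutes these graphs by isomorphisms.

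**Lemma 5.2.** *Let $A(t)=\phi^t$. Let $H<\mathrm{Tw}$ be a subgroup such that $A\tau$ is parallel to $A$ for all $\tau\in H$. Then the groups $\phi_*^tH$, $t\in\mathbb Z$, generate a finitely generated subgroup of $V$.*

*Proof.* The group $H$ acts on the quasi-line $X_{\mathbf A}$. It moves the vertex $1$ by at most one edge, because $d(\tau,1)=0$. The subgroup $H'$ of squares fixes both ends of $X_{\mathbf A}$.

An isometry of a quasi-line which fixes both ends and moves a base point by at most $1$ moves every point by a bounded amount, and the bound depends only on the quasi-line. So $d(\phi^t\tau,\phi^t)\le R$ for some $R$, all $t$ and all $\tau\in H'$. This means that $\phi^tH'\phi^{-t}\subset B_R$. Apply Lemma 2.3. ∎

### 5.2 Proof of Theorem 1

Conditions (b) and (c) are equivalent by Corollary 2.4.

**(a) implies (b).** Let $A(t)=\phi^t$. Given $R$, let $H$ be the finite index subgroup of those $\tau\in\mathrm{Tw}$ such that $\phi^t\tau\phi^{-t}\in\mathrm{Tw}$ for all $|t|\le R$. For such $\tau$ and $t$ we have $d(\phi^t\tau,\phi^t)=0$. So $\pi_A(A\tau)$ has diameter at least $2R-O(1)$. If $R$ is large, (a) implies that $A\tau$ is parallel to $A$ for all $\tau\in H$. By Lemma 5.2, $\phi_*$ preserves a lattice, which gives (b).

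**(c) implies (a).** Let $H<\mathrm{Tw}$ be a finite index subgroup normalized by $\phi$. Let $A(t)=\phi^t$, and let $B(s)=\psi^sg$ be any axis, where $\psi$ may be another member of the family. By Lemma 2.2, the ball $B_{C_1}$ is covered by a finite number $r$ of left cosets of $H$.

Suppose that $\pi_A(B)$ has diameter greater than $2D_1+r+2$. By Proposition 5.1, there are $r+1$ values of $t$ and integers $s_t$ such that $\psi^{s_t}g\phi^{-t}\in B_{C_1}$. Two of these elements, say for $t\ne t'$, lie in the same left coset of $H$. Put $a=s_{t'}-s_t$ and $b=t'-t\neq0$. Then
$$g^{-1}\psi^ag\in\phi^{-t}H\phi^{t'}=H\phi^b .$$
Hence for each $k\in\mathbb Z$ we have $\psi^{ak}g=g\tau_k\phi^{bk}$ with $\tau_k\in H$. It follows that
$$d(\psi^{ak}g,\phi^{bk})=d(g\tau_k,1)\le d(g,1).$$
So $a\ne0$, and $A$ and $B$ are parallel.

**The projection axioms.** Assume that every member of the family satisfies (c). For $x\in\mathrm{Out}(G)$ and a class $\mathbf A$, let $m_{\mathbf A}(x)\geq1$ be the minimum of $\|\gamma_x\|_y$ over the vertices $y$ of $X_{\mathbf A}$. Let $\pi_{\mathbf A}(x)\subset X_{\mathbf A}$ be the set where this minimum is attained. These definitions are equivariant. By (4), the set $\pi_{\mathbf A}(x)$ is uniformly close to $A(\pi_Ax)$ for any $A\in\mathbf A$.

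Let $\pi_{\mathbf A}(\mathbf B)$ be the union of the sets $\pi_{\mathbf A}(y)$ over the vertices $y$ of $X_{\mathbf B}$. Let $d_{\mathbf A}(\cdot,\cdot)$ be the diameter of the union of two projections. The axioms of [BBF15] ask for a constant $\theta$ such that, for distinct classes:

- (P0) $\operatorname{diam}\pi_{\mathbf A}(\mathbf B)\le\theta$;
- (P1) at most one of $d_{\mathbf A}(\mathbf B,\mathbf C)$, $d_{\mathbf B}(\mathbf A,\mathbf C)$, $d_{\mathbf C}(\mathbf A,\mathbf B)$ exceeds $\theta$;
- (P2) for all $\mathbf A,\mathbf B$, only finitely many $\mathbf C$ satisfy $d_{\mathbf C}(\mathbf A,\mathbf B)>\theta$.

We have just proved (P0). We claim that for a uniform $\theta_0$ and all $\mathbf A\neq\mathbf B$,
$$d_{\mathbf A}(x,\mathbf B)>\theta_0\quad\Longrightarrow\quad m_{\mathbf B}(x)\ge2\,m_{\mathbf A}(x).\tag{5}$$
Indeed, take $y\in\pi_{\mathbf B}(x)$ and $A\in\mathbf A$. By (P0), $\pi_Ay$ is far from $\pi_A\gamma_x$. So Proposition 4.3 and (4) give
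$$m_{\mathbf B}(x)=\|\gamma_x\|_y\ge c\|\gamma_x\|_{A(\pi_Ay)}\ge2m_{\mathbf A}(x)$$
when $\theta_0$ is large enough.

By (5), the numbers $d_{\mathbf A}(x,\mathbf B)$ and $d_{\mathbf B}(x,\mathbf A)$ cannot both exceed $\theta_0$. Taking $x$ in $X_{\mathbf C}$ and using (P0) gives (P1).

For (P2), fix vertices $x$ of $X_{\mathbf A}$ and $y$ of $X_{\mathbf B}$. By (P0), it suffices to show that only finitely many $\mathbf C$ satisfy $d_{\mathbf C}(x,y)>2\theta_0$. Let $\mathbf C\ne\mathbf C'$ be two such classes. Up to exchanging them, $d_{\mathbf C}(y,\mathbf C')\le\theta_0$. Then $d_{\mathbf C}(x,\mathbf C')>\theta_0$, so $m_{\mathbf C'}(x)\ge2m_{\mathbf C}(x)$. On the other hand, if $\theta_0$ is large, Proposition 4.3 gives $1\le m_{\mathbf C}(x)\le c^{-1}\|\gamma_x\|_y$ for every such class. So there are only finitely many.

**The quasi-tree.** By [BBF15, Theorems A and B], $\mathrm{Out}(G)$ acts by isometries on a quasi-tree $\mathcal C$ with two properties. It contains pairwise disjoint, isometrically embedded, totally geodesic copies of the $X_{\mathbf A}$. The nearest point projections between distinct copies are uniformly bounded.

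Let $\mathbf A$ be the class of $A(t)=\phi^t$, for $\phi$ in the family. Then $\phi$ is loxodromic on $X_{\mathbf A}$, hence on $\mathcal C$. Suppose that $g$ moves the vertices $1$ and $\phi^N$ of $X_{\mathbf A}$ by at most $R$. If $N$ is large compared with $R$, the copy $X_{\mathbf A}\cdot g$ has a large nearest point projection on $X_{\mathbf A}$, so the two copies are equal. Then $g\in B_{C_2R}$, which is covered by finitely many cosets of $\mathrm{Tw}$ by Lemma 2.2. ∎

### 5.3 Proof of Theorem 2

A subgroup $H$ is *s-normal* if it has infinite intersection with each of its conjugates. By [Osi16, Corollary 1.5], an s-normal subgroup of an acylindrically hyperbolic group is acylindrically hyperbolic, and in particular not abelian. If $V\ne0$, then $\mathrm{Tw}$ is abelian and s-normal by Proposition 2.1. So $\mathrm{Out}(G)$ is not acylindrically hyperbolic.

The kernel $N$ of the action on $\mathcal D$ is a normal subgroup contained in $B_0$. If $N\cap\mathrm{Tw}$ has finite index in $\mathrm{Tw}$, then Lemma 2.3 shows that all eigenvalues of all $g_*$ are units. Otherwise the image of $\mathrm{Tw}$ in $\mathrm{Out}(G)/N$ is infinite, abelian and commensurated, hence s-normal. This proves part 1.

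Now suppose that $V=0$ and that $\phi$ is admissible. Then $\mathrm{Tw}$ is trivial, and by Theorem 1, $\phi$ is a loxodromic WPD element for an action on a quasi-tree. By [Osi16, Theorem 1.2], $\mathrm{Out}(G)$ is virtually cyclic or acylindrically hyperbolic.

Levitt shows in [Lev07, Section 7] that if $\mathrm{Out}(G)$ contains no non-abelian free group, then it preserves a non-trivial tree obtained by collapsing edges of a tree of $\mathcal D$. If the invariant tree lies in $\mathcal D$, no automorphism is pseudo-atoroidal. If it does not, one of its vertex groups is a proper cyclic factor with periodic conjugacy class, so no automorphism is fully irreducible. Both cases are excluded, so $\mathrm{Out}(G)$ is not virtually cyclic. ∎

## 6 Examples

The automorphism of [Pap22b, Example 1.11] cannot serve here. It permutes $rur^{-1}$, $sus^{-1}$ and $tut^{-1}$, and for $n\geq 2$ these three roots of $u$ generate a proper cyclic factor. We build other examples, using an idea similar to Penner's construction of pseudo-Anosov maps [Pen88]. Periodic behaviour is excluded by making illegal turns legal, as in [CL15].

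Let $G$ be as in Theorem 3, and let $T$ be the Bass-Serre tree of its presentation. The quotient graph has a central vertex with group $\langle u\rangle$, loops $t,a_1,\dots,a_k$, and edges leading to $l$ terminal vertices with groups $\langle z_j\rangle$. Call these $2r=k+l+1\geq4$ edges *petals*. We have $b_1=k+1$ and $\Delta(t)=1/n$, so $\dim V=k$.

Let $v$ be the vertex of $T$ with stabilizer $\langle u\rangle$ in the standard fundamental domain, and let $w_j$ be its neighbour fixed by $z_j$. The directions $[v,tv]$, $[v,a_iv]$, $[v,w_j]$ and their translates are *positive*, and we name them after their petals. The other directions are *negative*. Every edge has exactly one positive orientation, and $u$ fixes the positive directions at $v$.

Split the petals into two halves $\mathcal X$ and $\mathcal Y$ of size $r$, with $t\in\mathcal Y$. Choose two involutions $\iota,\iota'$ of the set of petals which exchange $\mathcal X$ and $\mathcal Y$ and satisfy $\iota(x)\ne\iota'(x)$ for every petal $x$.

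For a half $\mathcal Z$, let $G_{\mathcal Z}$ be the subgroup generated by $u$ and the generators belonging to $\mathcal Z$. Let $T_{\mathcal Z}\ni v$ be its Bass-Serre tree. Let $C_{\mathcal Z}$ be the centralizer of $u$ in $G_{\mathcal Z}$, and let $S_{\mathcal Z}$ be the subtree of $T_{\mathcal Z}$ fixed by $u$. A *$\mathcal Z$-turn* is a turn formed by two edges lying over $\mathcal Z$.

### 6.1 Choosing the words

**Lemma 6.1.** *The group $C_{\mathcal Z}$ acts non-elementarily on $S_{\mathcal Z}$, with limit set $\partial S_{\mathcal Z}$. The tree $S_{\mathcal Z}$ has no vertex of valence one, and it contains a translate of every $\mathcal Z$-turn.*

*Proof.* The element $u$ is central in $G_{\mathcal X}$, so $S_{\mathcal X}=T_{\mathcal X}$. The quotient $G_{\mathcal X}/\langle u\rangle$ is a free product of $r\geq2$ cyclic groups, each infinite or of order at least $3$. This settles the case of $\mathcal X$.

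If $gv\in S_{\mathcal Y}$ with $g\in G_{\mathcal Y}$, then $\langle u\rangle$ has index $n^j$ in $G_{gv}$ for some $j\ge0$, which we call the level. At level $0$ we have $g\in C_{\mathcal Y}$, and the $r$ positive $\mathcal Y$-directions lie in $S_{\mathcal Y}$. At a level $j\ge1$, all $\mathcal Y$-edges are fixed by $u$, and $n\ge2$ of them lead to level $j-1$. At a translate of a vertex $w_i$, all edges have the same stabilizer.

So there is no vertex of valence one, and every reduced path in $S_{\mathcal Y}$ can be prolonged to a point of $C_{\mathcal Y}\cdot v$. This identifies the limit set. All $\mathcal Y$-turns at $tv$, and at the $w_i$ belonging to $\mathcal Y$, lie in $S_{\mathcal Y}$. Finally, $tut^{-1}$ and the generator of another petal of $\mathcal Y$ lie in $C_{\mathcal Y}$. Modulo $u$ they generate a free product which acts non-elementarily. ∎

**Lemma 6.2.** *For each petal $x$, let $\mathcal Z$ be the half not containing $x$, and let $d_x\in C_{\mathcal Z}$. There are elements $c_x\in d_x[C_{\mathcal Z},C_{\mathcal Z}]$ such that the paths $P_x=[v,c_xv]$ have more than two edges and satisfy the following.*

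1. *$P_x$ starts with $\iota(x)$, and $[v,c_x^{-1}v]$ starts with $\iota'(x)$.*
2. *$P_x$ crosses a translate of every $\mathcal Z$-turn.*
3. *Let $y,y'\in\mathcal Y$, and let $g\in G_{\mathcal X}$ be such that $\xi=[v,gv]$ has one or two edges and $\xi\cdot gP_{y'}$ is reduced. Then neither of $P_y$ and $\xi\cdot gP_{y'}$ is a prefix of the other.*

*Proof.* We first choose rays $[v,\eta_x)$ in $S_{\mathcal Z}$ with these properties. Pairs of endpoints of loxodromic elements are dense in pairs of limit points. So each turn of $S_{\mathcal Z}$ lies on the axis of an element of $C_{\mathcal Z}$, and the ends whose ray crosses a translate of that turn form a dense open set.

For rays, condition 3 excludes finitely many relations $\eta_y=g\eta_{y'}$, because $u$ acts trivially on $T_{\mathcal X}$. When $y=y'$, the element $g$ would shift the ray along itself, so only finitely many ends are excluded. As $\partial S_{\mathcal X}$ is perfect, this condition is also open and dense.

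So we can choose each $\eta_x$ in the direction $\iota(x)$ satisfying 2 and 3. There is $R\geq3$ such that these conditions are witnessed by the first $R$ edges of the rays.

The normal subgroup $[C_{\mathcal Z},C_{\mathcal Z}]$ is non-elementary and has the same limit set. Choose loxodromic elements $g_1,g_2$ in it with $g_1^+$ close to $\eta_x$, with $g_2^+$ in the direction $\iota'(x)$, and with $g_1^-\ne d_xg_2^-$. Put $c_x=g_1^Nd_xg_2^{-N}$. As $N\to\infty$ we have $c_xv\to g_1^+$ and $c_x^{-1}v\to g_2^+$. Take $N$ large. ∎

Let $\alpha$ be the identity on $G_{\mathcal Y}$. For $x\in\mathcal X$, let it act by $a_i\mapsto c_xa_i$ if $x$ is a loop, and by $z_j\mapsto c_xz_jc_x^{-1}$ otherwise. Define $\beta$ in the same way with the halves exchanged, so that in particular $\beta(t)=c_tt$.

The $c_x$ commute with $u$, so $\alpha$ and $\beta$ respect the relations. Replacing each $c_x$ by $c_x^{-1}$ gives their inverses. Put $\phi=\beta\alpha$.

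### 6.2 Admissibility

**Proposition 6.3.** *The outer class of $\phi$ is admissible.*

*Proof.* *Train tracks.* Let $f_\alpha$ be the $\alpha$-equivariant map which is the identity on $T_{\mathcal Y}$ and sends the edge $x\in\mathcal X$ at $v$ to $P_x$ followed by $c_x\cdot x$. Define $f_\beta$ similarly.

Take as gates the translates of the pairs $\{x,\iota(x)\}$ of positive directions, and let each negative direction be its own gate. At $v$, the map $f_\alpha$ sends $x\in\mathcal X$ to $\iota(x)$ and fixes the other directions. At the $w_j$ it is injective on directions. So it sends distinct gates to distinct gates.

The path $P_x$ is legal, since it only crosses $\mathcal Y$-turns. The turn between $P_x$ and $c_x\cdot x$ is a translate of $\{\iota'(x),x\}$, which is legal too. Hence $f_\alpha$ sends legal paths to legal paths, and so does $f_\beta$.

Therefore $f=f_\beta f_\alpha$ is a train track representative of $\phi$. Its illegal turns are exactly the translates of the turns $\{x,\iota(x)\}$. It is primitive by Lemma 6.2(2). Exchanging $\iota$ and $\iota'$, we see in the same way that $f_-=f_{\alpha^{-1}}f_{\beta^{-1}}$ is a primitive train track representative of $\phi^{-1}$.

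*Pseudo-atoroidality.* Suppose that $\|\phi^j\gamma\|$ is bounded for $j\geq0$, with $\gamma$ loxodromic. Then no iterate of $\gamma$ has a legal axis. The number of illegal turns per period cannot increase under $f_\alpha$ or $f_\beta$. After replacing $\gamma$ by an iterate, we may assume that it is constant.

Let $\ell_0$ be the axis of $\gamma$, and put $\ell_1=[f_\alpha(\ell_0)]$ and $\ell_2=[f_\beta(\ell_1)]$. At each of these two steps, every block leaves a non-empty remnant and the turns between remnants are illegal.

Up to translation, $\ell_1$ crosses an illegal turn $\{x,y\}$ at $v$, with $x\in\mathcal X$ and $y\in\mathcal Y$. Let $\mu$ and $\nu$ be the adjacent blocks, starting with $x$ and $y$. Then $f_\beta(\mu)$ and $f_\beta(\nu)$ must diverge at an illegal turn, with neither a prefix of the other.

The path $\mu$ lies in the $f_\alpha$-image of a legal path. Since $f_\alpha$ inserts $\mathcal Y$-edges at the positive end of every $\mathcal X$-edge, $\mu$ has no three consecutive $\mathcal X$-edges. Let $\xi$ be its maximal prefix made of $\mathcal X$-edges. The path $f_\beta(\mu)$ starts with $\xi$. It then stops, or continues with a negative direction, or continues with a translate of some $P_{y'}$.

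The path $f_\beta(\nu)$ starts with $P_y$, which consists of more than two $\mathcal X$-edges. By Lemma 6.2(3), there are only three possibilities:

- $f_\beta(\mu)$ is a prefix of $f_\beta(\nu)$;
- the two paths diverge at an $\mathcal X$-turn;
- they diverge at a turn containing a negative direction.

These turns are legal, so each case is a contradiction.

*Property (W).* For $y\in\mathcal Y$, the leaf segment $f(y)$ of $\Lambda^+$ is $P_y$ followed by a translate of $y$. So $\Lambda^+$ crosses all $\mathcal X$-turns and all turns $\{\iota'(y),y\}$. For $x\in\mathcal X$, the leaf segment $f_-(x)$ contains a translate of $P_x$ reversed. So $\Lambda^-$ crosses all $\mathcal Y$-turns.

Hence the Whitehead graph of $\Lambda^+\cup\Lambda^-$ at each $w_j$ is complete. At $v$ it contains two complete graphs which cover all vertices and are joined by $r\ge2$ disjoint edges. Thus (W) holds in $T$.

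*Full irreducibility.* Lemmas 3.3 and 4.1 now apply to $\phi$. Suppose that $\phi^N$, with $N\geq1$, preserves the conjugacy class of a proper cyclic factor. Let $\gamma$ be a loxodromic element of this factor. There are $Y\in\mathcal D$ and an edge $e$ of $Y$ whose orbit is avoided by the axes of all $\phi^{Nj}\gamma$, $j\in\mathbb Z$.

By Lemma 4.1, some leaf segment of $\Lambda^+$ or $\Lambda^-$ forces $e$. By Lemma 3.3, a translate of this segment lies on the axis of $\phi^{Nj}\gamma$ for some $j$. This is a contradiction. ∎

### 6.3 Proof of Theorem 3

Each class in $V$ has a unique representative $\omega$ with $\omega(t)=0$, and the values $\omega(a_i)$ are coordinates on $V$. We have $c(\alpha)=c(\beta)=1$. Since $\Delta$ is trivial on $C_{\mathcal Z}$, the restriction of $\omega$ to $C_{\mathcal Z}$ is a homomorphism, so $\omega(c_x)=\omega(d_x)$.

Take all $d_x=1$. Then $\phi_*$ is the identity. Together with Theorem 2, this proves part 1.

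If $k\ge2$, choose the halves so that $\mathcal X$ contains a loop $a$ and $\mathcal Y$ contains a loop $b\neq t$. Take $d_a=tb^{n-1}t^{-1}\in C_{\mathcal Y}$ and $d_b=a^{n-1}\in C_{\mathcal X}$, and let the other $d_x$ be trivial. Then
$$\omega(\alpha(a))=\omega(a)+\tfrac{n-1}{n}\,\omega(b),\qquad\omega(\beta(b))=\omega(b)+(n-1)\,\omega(a),$$
and $\alpha$ and $\beta$ change no other coordinate. On the plane of these two coordinates, $\phi_*$ has determinant $1$ and trace
$$2+\frac{(n-1)^2}{n}=n+\frac1n .$$
So $n$ is an eigenvalue of $\phi_*$. By Proposition 2.1, there is a non-trivial $\tau\in\mathrm{Tw}$ with $\phi\tau\phi^{-1}=\tau^n$.

For $j\ge0$ we get $T\cdot\phi^j\tau=T\cdot\tau^{n^j}\phi^j=T\cdot\phi^j$. By Corollary 4.4, the projection of $\mathcal L_\phi\cdot\tau$ on $\mathcal L_\phi$ is unbounded. If the two axes were parallel, Lemma 5.2 applied to $H=\langle\tau\rangle$ would show that the vectors $\phi_*^{-j}\tau=n^{-j}\tau$ generate a finitely generated group. They do not, and part 2 follows. ∎
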